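\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{defi}{Definition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{rmk}[defi]{Remark}

\title{\bf\scshape Determining a manifold from singular boundary data for the spectral fractional Laplacian with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve an inverse boundary problem for the {\it spectral fractional Laplacian} with power absorption on an arbitrary smooth compact Riemannian manifold. Small singular data are prescribed on any open piece of the boundary, and each solution is observed at {\it one point}. We show that these numbers determine the manifold, its metric and the position of the point. This holds in every dimension $N\ge2$, for every order $s\in(0,1)$ and every exponent $p\in(1,\frac1{1-s})$ other than $2$. When $p$ is not an integer, the absorption coefficient is determined too. When $p=2$, the manifold is determined by the flux on the piece itself.
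\end{abstract}

\section{Introduction}

Let $A$ be the Dirichlet Laplacian of a bounded domain $\Omega$, or of a compact Riemannian manifold with interior $\Omega$. Its power $A^s$, $s\in(0,1)$, is the {\it spectral fractional Laplacian}. Abatangelo and Dupaigne \cite{AD} found the nonhomogeneous boundary condition attached to this operator. One prescribes the trace of $u$ divided by a reference harmonic function $\PP1$, which grows like $\delta^{2s-2}$, where $\delta$ is the distance to the boundary. In particular they solved, in Euclidean domains and for $a\ge0$,
\begin{equation}\label{main}
\left\{\begin{aligned}
A^su+a\,u^p&=0&&\text{in }\Omega,\\
\frac{u}{\PP1}&=\zeta&&\text{on }\partial\Omega,
\end{aligned}\right.
\qquad\qquad 1<p<\frac1{1-s}.
\end{equation}
These are the exponents $p>1$ for which $(\PP1)^p\delta$ is integrable. The theory has since been extended to other operators, see \cite{AGV,BW}.

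Once boundary data can be prescribed, one can ask Calder\'on's question: how much of the interior do they see? For nonlocal operators there are strong answers when the sources fill an open set of full dimension. Ghosh, Salo and Uhlmann \cite{GSU} recover a potential from exterior data, and the observations may be reduced to the boundary (Ghosh \cite{Gh}) or to one exterior point (Harrach and Lin \cite{HL}). Feizmohammadi, Ghosh, Krupchyk and Uhlmann \cite{FGKU,FKU} recover a closed manifold from data on an open subset. These proofs rest on the fact that $u$ and its fractional Laplacian cannot both vanish on an open set unless $u=0$. There is no such principle for boundary data in general: in a ball, one linear condition on a radial source makes both the Dirichlet and the Neumann data of the solution vanish.

Accordingly, much less is available when the sources and the observations are both on the boundary. Gimperlein and Goffeng \cite{GG} determine the Taylor series of a potential at the boundary, for fractional powers of Schr\"odinger operators. Jaiswal, Kow and Sahoo \cite{JKS} solve the problem linearized at zero potential, for the spectral operator with the boundary condition of \cite{APR}. For the local operator, uniqueness of a smooth metric in dimension $N\ge3$, from sources and observations on the same open piece of the boundary, has recently been announced \cite{OA}.

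We prove global uniqueness for \eqref{main}, with no assumption on the geometry or the topology. The sources lie on an arbitrary open piece of the boundary and one point of observation is enough. That point may be on the boundary, and its position need not be known.

The mechanism is as follows. Rapidly oscillating boundary data produce a thin layer. The nonlinear term averages the oscillations, so that the layer acts as a sensor placed where we choose. Varying its thickness, we read the {\it whole} Taylor series of the Poisson kernel at the boundary. For the Laplacian this series contains nothing beyond the Cauchy data and the Taylor series of the metric. For $A^s$ it contains the moments, with respect to the frequency $\lambda$, of the Dirichlet-to-Neumann maps of $A+\lambda$. The moment problem is determinate, so we obtain the boundary spectral data of $A$, and with them the manifold.

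Several ingredients come from elsewhere. Differentiating with respect to small data is the method of Kurylev, Lassas and Uhlmann \cite{KLU}, developed for elliptic equations in \cite{FO,LLLS} and for non-integer powers in \cite{LLST}. Observation at one point was considered for local nonlinear equations by Salo and Tzou \cite{ST} and Tzou \cite{Tz}. Oscillating data go back to Kohn and Vogelius \cite{KV}, and our symbol computation follows Lee and Uhlmann \cite{LU}. Moments are used to reach the heat kernel in \cite{FGKU}. The last step is the boundary control method of Belishev and Kurylev \cite{BK,KKL}.

\subsection*{Main results}

Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold of dimension $N\ge2$, with interior $\Omega$ and nonempty boundary. We write $d$ for the distance, $\nu$ for the outward unit normal, and $dV$, $d\sigma$ for the volume and surface measures. The eigenvalues, orthonormal eigenfunctions and heat kernel of $A$ are $\lambda_n$, $\varphi_n$ and $K$. A {\it patch} is a nonempty connected open subset of $\partial M$. We fix $s$ and $p$ as in \eqref{main}.

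\begin{defi}
The Green function and the Poisson kernel of $A^s$ are
\[
G(x,y)=\frac1{\Gamma(s)}\int_0^\infty K(\tau,x,y)\,\tau^{s-1}d\tau,\qquad P(x,z)=-\partial_{\nu_z}G(x,z).
\]
The corresponding integral operators, acting on functions or measures on $\Omega$ and on $\partial M$, are $\GG$ and $\PP$. For $a\in L^\infty(\Omega)$, a solution of \eqref{main} is a function $u\ge0$ such that $u^p\delta\in L^1(\Omega)$ and
\[
u+\GG(au^p)=\PP\zeta .
\]
\end{defi}

In a Euclidean domain this is the notion of weak solution of \cite{AD}, by the representation formula proved there. We only need small solutions, which are constructed in Section \ref{nonlin-sect}.

\begin{lem}\label{small}
Let $\zeta\in C^\infty(\partial M)$, $\zeta\ge0$, $\zeta\not\equiv0$. For small $\eps>0$, problem \eqref{main} with datum $\eps\zeta$ has exactly one solution $u_{\eps\zeta}$ between $\frac\eps2\PP\zeta$ and $\frac{3\eps}2\PP\zeta$. It is continuous in $\Omega$. At each point of $\partial M\setminus\supp\zeta$ it vanishes and has a normal derivative.
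\end{lem}

\begin{defi}\label{config}
A configuration $(M,g,a,y)$ over a patch $\Sigma\subset\partial M$ consists of a function $a\in L^\infty(\Omega)$, smooth near $\Sigma$ and nowhere zero on $\Sigma$, and of a point $y\in M\setminus\overline\Sigma$, the sensor. Its response to a datum $\eps\zeta$ supported in $\Sigma$ is the number
\[
\cR(\eps\zeta)=\begin{cases}u_{\eps\zeta}(y)&\text{if }y\in\Omega,\\ -\partial_\nu u_{\eps\zeta}(y)&\text{if }y\in\partial M.\end{cases}
\]
\end{defi}

Two manifolds {\it share} $\Sigma$ if a patch of one is identified with a patch of the other by an isometry of the induced metrics. Thus only the intrinsic geometry of the accessible piece of the boundary is taken as known. Sections \ref{man-sect} and \ref{coef-sect} are devoted to

\begin{theo}\label{theo1}
Assume $p\ne2$. Let $(M_j,g_j,a_j,y_j)$, $j=1,2$, be configurations over a shared patch $\Sigma$. Suppose that, for every nonnegative $\zeta\in C^\infty_c(\Sigma)\setminus\{0\}$,
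\[
\cR_1(\eps\zeta)=\cR_2(\eps\zeta)\qquad\text{for all small }\eps>0.
\]
\begin{enumerate}
\item There is an isometry $\Phi:(M_1,g_1)\to(M_2,g_2)$ which is the identity on $\Sigma$, and $\Phi(y_1)=y_2$.
\item If $p$ is not an integer, then $a_1=a_2\circ\Phi$ a.e. in $M_1$. The same is true for integer $p$, provided that $a_1=a_2\circ\Phi$ in a neighbourhood of some point of $\Sigma$.
\end{enumerate}
\end{theo}

For $s\le1/2$ no admissible exponent is an integer, so the whole configuration is always determined. The remaining exponent is treated in Section \ref{man-sect}, with observations on the patch.

\begin{theo}\label{theo2}
Assume $p=2$. Let $(M_j,g_j)$ share a patch $\Sigma$, and let $a_j$ be as in Definition \ref{config}. Suppose that, for every nonnegative $\zeta\in C^\infty_c(\Sigma)\setminus\{0\}$ and all small $\eps$, the two solutions $u_{\eps\zeta}$ have the same normal derivative on $\Sigma\setminus\supp\zeta$. Then there is an isometry from $M_1$ onto $M_2$ which is the identity on $\Sigma$.
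\end{theo}

\begin{rmk}\rm
Theorem \ref{theo1} is false without absorption. If $a=0$, $g$ is a rotationally symmetric metric on a ball and $y$ is the centre, then $\cR(\zeta)=c(g)\int\zeta\,d\sigma$, and one number cannot determine $g$. We do not settle the case of one sensor when $p=2$, nor the recovery of $a$ for integer $p$ without information near $\Sigma$. The linear problem with observations on a whole patch is not treated here.
\end{rmk}

\section{Green function and Poisson kernel}\label{green-sect}

Near the boundary we use normal coordinates $x=(z,t)$, with $z\in\partial M$ and $t=\delta(x)$. A smooth function is {\it flat} along a patch if all its derivatives vanish there.

We recall the standard heat kernel estimates, see \cite{Gre,Da,Zh}. First,
\[
|\nabla_x^j\nabla_y^kK(\tau,x,y)|\le C_{jk}\,\tau^{-(N+j+k)/2}e^{-c\,d(x,y)^2/\tau-c\tau}.
\]
Second, for bounded $\tau$ there are Gaussian upper and lower bounds for $K$ with the factor $1\wedge\delta(x)\delta(y)/\tau$. As in \cite[Section 2]{AD}, the latter give
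\begin{equation}\label{two-sided}
G(x,y)\asymp\frac1{d(x,y)^{N-2s}}\Big(1\wedge\frac{\delta(x)\delta(y)}{d(x,y)^2}\Big),\qquad
P(x,z)\asymp\frac{\delta(x)}{d(x,z)^{N+2-2s}}.
\end{equation}
Both kernels are smooth up to the boundary off the diagonal. For distinct $z,w\in\partial M$ we set
\begin{equation}\label{N}
\cN(z,w)=\partial_tP((z,t),w)\big|_{t=0}\asymp d(z,w)^{2s-2-N}.
\end{equation}

Let $G_\lambda$ and $P_\lambda$ be the classical Green function and Poisson kernel of $\Delta-\lambda$, $\lambda\ge0$. Writing $G_\lambda$ as the Laplace transform of $K$, we get
\begin{equation}\label{sub}
G=c_s\int_0^\infty\lambda^{-s}G_\lambda\,d\lambda,\qquad P=c_s\int_0^\infty\lambda^{-s}P_\lambda\,d\lambda,\qquad c_s=\frac{\sin\pi s}\pi.
\end{equation}
On compact sets off the diagonal, every derivative of $G_\lambda$ is $O(e^{-c\sqrt\lambda})$. Moreover, with $d=d(x,z)$,
\begin{equation}\label{Plambda}
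|\nabla_x^j\nabla_z^kP_\lambda(x,z)|\le C_{jk}\,d^{1-N-j-k}e^{-c\sqrt\lambda\,d},\qquad
|\nabla_z^kP_\lambda(x,z)|\le C_k\,\delta(x)\,d^{-N-k}e^{-c\sqrt\lambda\,d}.
\end{equation}
The second bound follows from the first, because $P_\lambda(\cdot,z)$ vanishes on $\partial M\setminus\{z\}$.

\begin{lem}\label{3G}
If $0\le\alpha<2s$, then $\GG\big(\delta^{-\alpha}P(\cdot,z)\big)\le C\,P(\cdot,z)$, uniformly in $z\in\partial M$.
\end{lem}
\begin{proof}
Separating the cases $\delta(y)\le2d(x,y)$ and $\delta(y)>2d(x,y)$ in \eqref{two-sided}, we find
\begin{equation}\label{Gdelta}
G(x,y)\,\delta(y)^{1-\alpha}\le C\,\delta(x)\,d(x,y)^{2s-\alpha-N}.
\end{equation}
Let $r=d(x,z)$. Where $d(y,z)\ge r/2$ we have $P(y,z)\le C\delta(y)r^{2s-2-N}$, and we use \eqref{Gdelta}. Where $d(y,z)<r/2$ we have $G(x,y)\le C\delta(x)\delta(y)r^{2s-2-N}$, and we use $\delta(y)^{1-\alpha}P(y,z)\le Cd(y,z)^{2s-\alpha-N}$. Each region contributes at most $C\delta(x)r^{2s-2-N}$.
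\end{proof}

The next lemma is the place where $s<1$ is essential. Its last assertion is a form of strong unique continuation from the boundary, compare \cite{DFS}.

\begin{lem}\label{moments}
Let $v=\GG\mu+\PP\eta$, where $\mu$ and $\eta$ are measures on $\Omega$ and $\partial M$ with $\int\delta\,d|\mu|+|\eta|(\partial M)<\infty$. Assume that both vanish near a point $z\in\partial M$. Then the Taylor series of $g$ and $v$ at $z$ determine the function
\[
\Theta(\tau,z)=\sum_ne^{-\lambda_n\tau}L(\varphi_n)\,\partial_\nu\varphi_n(z),\qquad\text{where}\quad L(\varphi)=\int\varphi\,d\mu-\int\partial_\nu\varphi\,d\eta.
\]
If $v$ is flat along a patch near which $\mu$ and $\eta$ vanish, then $\mu=0$ and $\eta=0$.
\end{lem}
\begin{proof}
Let $v_\lambda=\int G_\lambda(\cdot,y)\,d\mu(y)+\int P_\lambda(\cdot,w)\,d\eta(w)$. Near $z$ we have $\Delta v_\lambda=\lambda v_\lambda$, and every derivative of $v_\lambda$ is $O(e^{-c\sqrt\lambda})$. By \eqref{sub},
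\[
\partial_\nu\Delta^kv(z)=c_s\int_0^\infty\lambda^{k-s}\,\partial_\nu v_\lambda(z)\,d\lambda,\qquad k=0,1,2,\dots
\]
The left-hand side only depends on the two Taylor series.

These moments determine $\partial_\nu v_\lambda(z)$. Indeed, let $\phi$ be continuous with $\phi(\lambda)=O(e^{-c\sqrt\lambda})$ and $\int_0^\infty\lambda^{k-s}\phi\,d\lambda=0$ for all $k$. The Fourier transform of the even function $|r|^{1-2s}\phi(r^2)$ is holomorphic in a strip and vanishes to infinite order at $0$, so $\phi=0$. Since $\partial_\nu v_\lambda(z)$ is the Laplace transform of $\Theta(\cdot,z)$, the first assertion follows.

If $v$ is flat along a patch, then $\Theta=0$ there. For each eigenvalue $\ell$, the eigenfunction $\sum_{\lambda_n=\ell}L(\varphi_n)\varphi_n$ then has zero Cauchy data on the patch, so it vanishes by unique continuation. Hence $L(\varphi_n)=0$ for all $n$. Every smooth function vanishing on $\partial M$ is a $C^1$ limit of combinations of eigenfunctions. Therefore $L$ annihilates all such functions, which gives $\mu=0$ and then $\eta=0$.
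\end{proof}

\section{Boundary behaviour}\label{bb-sect}

We first describe the layers produced by oscillating data. Then we compare the Poisson kernels of two manifolds near a shared patch. We work in a chart $z=(z^1,\dots,z^{N-1})$ of $\partial M$, and $\chi$ denotes a smooth real function with compact support in the chart. Set
\[
k(r,t)=c_s\int_0^\infty\lambda^{-s}e^{-t\sqrt{r^2+\lambda}}\,d\lambda,\qquad r\ge0,\ t>0,\qquad\qquad\kappa=k(0,1)>0.
\]
By scaling, $k(r,t)=t^{2s-2}k(rt,1)$, and $k(r,t)=r^{2-2s}k(1,rt)$ for $r>0$.

\begin{lem}\label{blow}
Let $z_n\to z_0$ in the chart, $r_n\downarrow0$ and $\xi\in\R^{N-1}$. In $C^1_{loc}(\{t>0\})$,
\[
r_n^{2-2s}\,\PP\big[\chi\,e^{i\xi\cdot(\,\cdot\,-z_n)/r_n}\big](z_n+r_nz,\,r_nt)\ \longrightarrow\ \chi(z_0)\,e^{i\xi\cdot z}\,k(|\xi|,t),
\]
where $|\xi|$ is the length of the covector $\xi$ at $z_0$.
\end{lem}
\begin{proof}
By \eqref{sub}, the left-hand side is $c_s\int_0^\infty\lambda^{-s}U_{n,\lambda}\,d\lambda$, where $U_{n,\lambda}$ is the rescaled solution of $\Delta U=\lambda r_n^{-2}U$ with the given boundary datum. By \eqref{Plambda}, $|U_{n,\lambda}|\le Ce^{-c\sqrt\lambda t}$. The rescaled metrics and boundary data converge smoothly on compact sets. Elliptic estimates and uniqueness of bounded solutions in the half-space show that $U_{n,\lambda}$ converges to $\chi(z_0)e^{i\xi\cdot z-t\sqrt{|\xi|^2+\lambda}}$. We conclude by dominated convergence and interior gradient estimates.
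\end{proof}

Take $\xi=0$ and use \eqref{two-sided}. For smooth $\zeta\ge0$, $\zeta\not\equiv0$, we obtain
\begin{equation}\label{trace}
c\,\delta\le\PP\zeta\le C\delta^{2s-2},\qquad t^{2-2s}\,\PP\zeta(z,t)\to\kappa\,\zeta(z)\quad\text{uniformly as }t\downarrow0.
\end{equation}

For $\rho\ge1$ let
\[
E_\rho=\PP\big[\chi\,e^{i\rho z^1}\big].
\]
A quantity is {\it negligible} if it is $O(\rho^{-n})$ for every $n$. Integrating by parts in $z^1$ and using \eqref{sub} and \eqref{Plambda}, we get for every $n$
\begin{equation}\label{layer}
|E_\rho|\le C_n\frac{\delta^{2s-2}}{(1+\rho\delta)^n}\ \text{ in }\Omega,\qquad
|E_\rho|\le C_n\rho^{-n}\delta\ \text{ outside any fixed neighbourhood of }\supp\chi.
\end{equation}

\begin{prop}\label{probe}
Let $W$ be a function with $\delta^2W\in L^1(\Omega)$. Assume that, in a neighbourhood of $\supp\chi$,
\[
|W|\le Ct^\beta,\qquad t^{-\beta}W(z,t)\to b(z)\ \text{ as }t\downarrow0,\qquad\gamma:=\beta+4s-3>0.
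\]
Then
\[
\lim_{\rho\to\infty}\rho^\gamma\int_\Omega W|E_\rho|^2\,dV=C_\beta\int_{\partial M}b\,\chi^2\,|dz^1|^{-\gamma}\,d\sigma,\qquad C_\beta=\int_0^\infty t^\beta k(1,t)^2dt\in(0,\infty).
\]
\end{prop}
\begin{proof}
By \eqref{layer}, the integral outside the neighbourhood is negligible. Inside it, replace $t$ by $t/\rho$. The integrand, multiplied by $\rho^\gamma$, is dominated by $Ct^{\gamma-1}(1+t)^{-n}$. By Lemma \ref{blow} it converges to $b\,\chi^2t^\beta k(|dz^1|,t)^2$. The scaling of $k$ gives the formula.
\end{proof}

In particular, if $b$ is continuous and these integrals are negligible for all $\chi$ supported in an open set, then $b=0$ on that set.

In the rest of the section $M_1$ and $M_2$ share a patch $\Sigma$ contained in a chart. Normal coordinates identify a neighbourhood of $\Sigma$ in $M_1$ with one in $M_2$.

\begin{prop}\label{jets}
If $\cN_1(z,w)=\cN_2(z,w)$ for all distinct $z,w\in\Sigma$, then $g_1-g_2$ is flat along $\Sigma$.
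\end{prop}
\begin{proof}
Write $g_j=dt^2+\gamma_j(t)$. Suppose that $\gamma_1^{-1}-\gamma_2^{-1}=t^m\theta(z)+O(t^{m+1})$ for some $m\ge1$, as is the case for $m=1$. By induction, it suffices to show that $\theta=0$.

Let $\Lambda_j(\lambda)$ be the Dirichlet-to-Neumann map of $\Delta_j-\lambda$, let $\chi\in C^\infty_c(\Sigma)$, and put $\omega=(|\xi|^2+\lambda)^{1/2}$. By Lemma \ref{symbol} in the Appendix, the symbol $b(z,\xi,\lambda)$ of $\chi(\Lambda_1-\Lambda_2)\chi$ has order $1-m$ in $\omega$. Its principal part is a nonzero constant times $\chi^2b_0$, where
\[
b_0=\theta(\xi,\xi)\,\omega^{-m-1}-(\tr\theta)\,\omega^{1-m}.
\]
We have $\nabla_\xi b_0=O(|\xi|\omega^{-m-1})$, and the $\xi$-gradient of the remainder is $O(\omega^{-m-1})$. Also
\[
\int_0^\infty\lambda^{-s}\omega^{-m-1}d\lambda=B\,|\xi|^{1-2s-m},\qquad0<B<\infty.
\]
Hence $e=\int_0^\infty\lambda^{-s}\nabla_\xi b\,d\lambda$ converges and is a vector-valued symbol of order $2-2s-m<1$. Up to a term of one order less, it is a nonzero constant times $\chi^2e_0$, where
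\[
e_0=\nabla_\xi\big[\theta(\xi,\xi)|\xi|^{1-2s-m}\big]+(m-1)(\tr\theta)\,\xi\,|\xi|^{1-2s-m}.
\]

Off the diagonal, the kernel of $\Lambda_j(\lambda)$ is $\partial_{\nu_z}P_{j,\lambda}(z,w)$. By \eqref{sub}, the kernel of the operator with symbol $e$ is there a multiple of $(z-w)\chi(z)\chi(w)(\cN_1-\cN_2)$, which is zero. A pseudodifferential operator with kernel supported on the diagonal is differential. Since the order is less than $1$, the symbol $e$ does not depend on $\xi$. As $e_0$ is odd and homogeneous and $\chi$ is arbitrary, $e_0=0$.

Pairing with $\xi$, for $|\xi|=1$, gives $(3-2s-m)\theta(\xi,\xi)+(m-1)\tr\theta=0$. Summing over an orthonormal basis,
\[
\big[2-2s+(m-1)(N-2)\big]\tr\theta=0.
\]
So $\tr\theta=0$, which ends the proof if $N=2$. If $N\ge3$, the identity $e_0=0$ now says that $\theta(\xi,\xi)$ is constant on the unit sphere. A traceless form with this property is zero.
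\end{proof}

\begin{lem}\label{smooth}
If $g_1-g_2$ is flat along $\Sigma$, then $R(x,w)=P_1(x,w)-P_2(x,w)$ is smooth near $\Sigma\times\Sigma$, up to the boundary and including the diagonal. It vanishes when $x\in\Sigma$.
\end{lem}
\begin{proof}
Let $\Sigma'\Subset\Sigma$. Choose a cutoff $\phi$ supported in the common neighbourhood of $\Sigma$ and equal to $1$ near $\overline{\Sigma'}$. For $w\in\Sigma'$ put
\[
f_\lambda(\cdot,w)=\phi\,(\Delta_1-\Delta_2)P_{2,\lambda}(\cdot,w)+[\Delta_1,\phi]\,P_{2,\lambda}(\cdot,w).
\]
The coefficients of both operators on the right, and their derivatives, are $O(d(x,w)^n)$ for every $n$. By \eqref{Plambda}, $f_\lambda$ is smooth on $M_1\times\Sigma'$, and each of its derivatives decays faster than any power of $\lambda$.

For $\zeta\in C^\infty_c(\Sigma')$, the function $\int(P_{1,\lambda}-\phi P_{2,\lambda})\zeta\,d\sigma$ is smooth on $M_1$ and vanishes on $\partial M_1$. Applying $\lambda-\Delta_1$ to it gives $\int f_\lambda\zeta\,d\sigma$. Therefore
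\[
P_{1,\lambda}(\cdot,w)-\phi P_{2,\lambda}(\cdot,w)=(A_1+\lambda)^{-1}f_\lambda(\cdot,w).
\]
The norm of the resolvent on each Sobolev space $H^k(M_1)$ grows at most polynomially in $\lambda$. Integrating as in \eqref{sub} proves the lemma.
\end{proof}

\section{The nonlinear problem}\label{nonlin-sect}

\subsection{Proof of Lemma \ref{small}}

Let $h=\PP\zeta$. By \eqref{trace}, $h^{p-1}\le C\delta^{-\alpha}$ with $\alpha=(2-2s)(p-1)$, and $\alpha<2s$ because $p<1/(1-s)$. So $\delta h^p$ is integrable, and Lemma \ref{3G} gives
\begin{equation}\label{Ghp}
\GG(h^p)\le Ch.
\end{equation}
Write $u=\eps h(1+v)$. The equation becomes $v=-\eps^{p-1}h^{-1}\GG\big(ah^p(1+v)^p\big)$. By \eqref{Ghp}, for small $\eps$ the right-hand side is a contraction of $\{\|v\|_\infty\le1/2\}$. This gives existence and uniqueness.

Now let $|f|\le Ch^p$. The function $\GG f$ is continuous in $\Omega$ by \eqref{two-sided}. Near a point $y\in\partial M\setminus\supp\zeta$ we have $|f|\le C\delta$. By \eqref{Gdelta}, the ball of radius $r$ about $y$ contributes $O(r^{2s})$ to $\GG f(x)/\delta(x)$. Dominated convergence applies outside this ball, so
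\begin{equation}\label{flux}
-\partial_\nu\GG f(y)=\int_\Omega P(x,y)f(x)\,dV(x).
\end{equation}
Since $h$ is smooth near $y$ and vanishes on the boundary there, the lemma follows.\hfill$\square$

\subsection{Expansion of the response}

Given a configuration, set
\[
\psi=\begin{cases}G(\cdot,y)&\text{if }y\in\Omega,\\ P(\cdot,y)&\text{if }y\in\partial M,\end{cases}\qquad\qquad F=a\psi.
\]
Both functions are smooth near $\Sigma$ and vanish on $\Sigma$. By \eqref{two-sided}, $\partial_t\psi>0$ on $\Sigma$, and so $\partial_tF\ne0$ there.

The fixed point equation gives $au_{\eps\zeta}^p=\eps^pah^p-p\,\eps^{2p-1}ah^{p-1}\GG(ah^p)+O(\eps^{3p-2}h^p)$. Using \eqref{flux} when $y\in\partial M$, we obtain
\begin{equation}\label{expansion}
\cR(\eps\zeta)=\eps\int_\Sigma\partial_t\psi\;\zeta\,d\sigma-\eps^pQ(\zeta)+p\,\eps^{2p-1}S(\zeta)+O(\eps^{3p-2}),
\end{equation}
where
\[
Q(\zeta)=\int_\Omega Fh^p\,dV,\qquad S(\zeta)=\iint_{\Omega\times\Omega}(Fh^{p-1})(x)\,G(x,x')\,(ah^p)(x')\,dV\,dV.
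\]
These integrals converge absolutely, by \eqref{two-sided} and \eqref{Ghp}. The exponents in \eqref{expansion} are strictly increasing, so the response determines $Q$ and $S$.

If $\eta\in C_c^\infty(\{\zeta>0\})$, then $\PP\eta/h$ is bounded. We may therefore differentiate $Q$ and $S$ any number of times in such directions, under the integral sign. Complex directions are allowed by multilinearity. We shall often use the following consequence of \eqref{layer} and \eqref{trace}, valid when $\supp\chi\subset\{\zeta>0\}$:
\begin{equation}\label{ratio}
\text{$E_\rho/h$ is bounded uniformly in $\rho$, and uniformly negligible outside any neighbourhood of $\supp\chi$.}
\end{equation}

\section{Determination of the manifold}\label{man-sect}

We may replace $\Sigma$ by a smaller patch, since two local isometries defined on a connected manifold coincide as soon as they agree on an open set. So we assume that $\Sigma$ lies in a chart.

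\subsection{Proof of Theorem \ref{theo1}: the isometry}

Let $\zeta\in C^\infty_c(\Sigma)$, $\zeta\ge0$, and $h_j=\PP_j\zeta$. Take $\chi,\eta\in C^\infty_c(\{\zeta>0\})$ with disjoint supports. Differentiate the identity $Q_1=Q_2$ at $\zeta$ in the directions $\chi e^{i\rho z^1}$ and $\chi e^{-i\rho z^1}$, and then in the direction $\eta$. Since $p\ne1,2$, we get
\begin{align}
\int_{M_1}F_1h_1^{p-2}\,|E_{1,\rho}|^2\,dV_1&=\int_{M_2}F_2h_2^{p-2}\,|E_{2,\rho}|^2\,dV_2,\label{two}\\
\int_{M_1}F_1h_1^{p-3}\,\PP_1\eta\,|E_{1,\rho}|^2\,dV_1&=\int_{M_2}F_2h_2^{p-3}\,\PP_2\eta\,|E_{2,\rho}|^2\,dV_2.\label{three}
\end{align}
Each weight, multiplied by $\delta^2$, is bounded by $C|F_j|h_j^p$ and hence is integrable.

\medskip\noindent{\it Step 1: the Taylor series of the metric.}
Apply Proposition \ref{probe} to both sides of \eqref{two}. By \eqref{trace}, we have $\beta=1+(2s-2)(p-2)$, so that $\gamma=2-p(2-2s)>0$, and $b=\partial_tF_j\,(\kappa\zeta)^{p-2}$. As $\chi$ and $\zeta$ are arbitrary, $\partial_tF_1=\partial_tF_2$ on $\Sigma$.

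Next apply it to \eqref{three}. Now $\beta=2+(2s-2)(p-3)$ and
\[
b(z)=\partial_tF_j(z)\,(\kappa\zeta(z))^{p-3}\int\cN_j(z,w)\eta(w)\,d\sigma(w).
\]
Since $\partial_tF_1=\partial_tF_2\ne0$, we conclude that $\cN_1=\cN_2=:\cN$ off the diagonal of $\Sigma\times\Sigma$. By Proposition \ref{jets}, $g_1-g_2$ is flat along $\Sigma$. By Lemma \ref{smooth}, $R=P_1-P_2$ is smooth near $\Sigma\times\Sigma$.

\medskip\noindent{\it Step 2: the Taylor series of the Poisson kernel.}
We claim that
\begin{equation}\label{flat}
F_1-F_2\quad\text{and}\quad R(\cdot,w),\ w\in\Sigma,\quad\text{are flat along }\Sigma.
\end{equation}
If not, there is a largest $m\ge1$ such that
\[
(F_1-F_2)(z,t)=t^m\phi(z)+O(t^{m+1}),\qquad R((z,t),w)=t^m\varrho(z,w)+O(t^{m+1}),
\]
locally uniformly for $z,w\in\Sigma$. The smooth functions $\phi$ and $\varrho$ are not both identically zero.

Let $O$ be a small neighbourhood of $\supp\chi$. By \eqref{layer}, both integrals in \eqref{three} are negligible outside $O$. Since $R$ is smooth and vanishes at $t=0$, integration by parts gives $|E_{1,\rho}-E_{2,\rho}|\le C_n\rho^{-n}t$ in $O$, for every $n$. Hence $\int_OW|E_{1,\rho}|^2dV_1$ is negligible, where
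\[
W=F_1h_1^{p-3}\,\PP_1\eta-F_2h_2^{p-3}\,\PP_2\eta\,\frac{dV_2}{dV_1}.
\]
In $O$ we have $F_2\,\PP_2\eta=O(t^2)$ and $h_2/h_1=1+O(t^{m+2-2s})$, while $dV_2/dV_1-1$ is flat. Therefore
\[
W=h_1^{p-3}\,t^{m+1}\Big(\int\big[\phi(z)\cN(z,w)+\partial_tF_1(z)\,\varrho(z,w)\big]\eta(w)\,d\sigma(w)+o(1)\Big).
\]
By \eqref{trace} and Proposition \ref{probe}, and because $\zeta$, $\chi$, $\eta$ are arbitrary,
\begin{equation}\label{key}
\phi(z)\,\cN(z,w)+\partial_tF_1(z)\,\varrho(z,w)=0\qquad\text{for all distinct }z,w\in\Sigma.
\end{equation}
Let $w\to z$. The second term stays bounded, whereas $\cN(z,w)\to\infty$ by \eqref{N}. So $\phi=0$, and then $\varrho=0$. This contradiction proves \eqref{flat}.

\medskip\noindent{\it Step 3: the boundary spectral data.}
Let $z\ne w$ in $\Sigma$. The metrics $g_1$, $g_2$ have the same Taylor series at $z$, and so do $P_1(\cdot,w)$, $P_2(\cdot,w)$. Lemma \ref{moments}, applied to a Dirac mass at $w$, shows that
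\[
\sum_ne^{-\lambda_n\tau}\,\partial_\nu\varphi_n(z)\,\partial_\nu\varphi_n(w)
\]
is the same for both manifolds, for every $\tau>0$. By continuity this also holds for $z=w$. Hence, for each $\ell$, the kernel $\sum_{\lambda_n=\ell}\partial_\nu\varphi_n\otimes\partial_\nu\varphi_n$ on $\Sigma\times\Sigma$ is the same for both.

By unique continuation, the normal derivatives of a basis of an eigenspace are linearly independent on $\Sigma$. So the eigenvalues and their multiplicities agree, and after an orthogonal change of basis in each eigenspace, $\partial_\nu\varphi_{1,n}=\partial_\nu\varphi_{2,n}$ on $\Sigma$ for all $n$.

We now use the theorem on partial boundary spectral data \cite[Section 4.4]{KKL}. It states that two smooth compact connected manifolds with the same Dirichlet eigenvalues, and the same normal derivatives of orthonormal eigenfunctions on a common open part of the boundary, are isometric by a map which is the identity on that part. This gives $\Phi$.\hfill$\square$

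\subsection{Proof of Theorem \ref{theo2}}

Use \eqref{expansion} with the sensor at $w\in\Sigma\setminus\supp\zeta$. The linear term gives $\cN_1=\cN_2=:\cN$, so Proposition \ref{jets} and Lemma \ref{smooth} apply. The second derivative of $Q$ gives, for $w\in\Sigma\setminus\supp\chi$,
\[
\int_{M_1}a_1P_1(\cdot,w)\,|E_{1,\rho}|^2\,dV_1=\int_{M_2}a_2P_2(\cdot,w)\,|E_{2,\rho}|^2\,dV_2 .
\]
Suppose that $t(a_1-a_2)$ and the functions $R(\cdot,w)$ are not all flat. Let $m\ge1$ be their least order of vanishing, and let $\phi$, $\varrho$ be the coefficients of $t^m$. Localize as in Step 2. The difference of the two weights is $t^m\big(\phi\,\cN+a_1\varrho+o(1)\big)$, and Proposition \ref{probe} applies because $m+4s-3>0$ for $s>1/2$. We obtain \eqref{key} with $a_1$ in place of $\partial_tF_1$, and the same contradiction. Thus every $R(\cdot,w)$ is flat, and Step 3 concludes.\hfill$\square$

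\section{The sensor and the absorption coefficient}\label{coef-sect}

We return to Theorem \ref{theo1} and identify the two manifolds by $\Phi$. Then $G$, $P$, $h$ and $E_\rho$ are common to both configurations. Let $b=a_1-a_2$. So far we know that $Q_1=Q_2$, that $S_1=S_2$, and that $F_1-F_2$ is flat along $\Sigma$.

\subsection{Proof of Theorem \ref{theo1}: the sensor}

We first show that $b$ is flat along $\Sigma$. Otherwise, let $m\ge0$ be its least order of vanishing. Near some point of $\Sigma$, the functions $b$ and $F_1$ have constant signs, with $|b|\asymp t^m$ and $|F_1|\asymp t$.

Take nonzero $\chi$, $\chi'$ supported near this point, with neighbourhoods $O$, $O'$ of their supports at positive distance from each other. Take $\zeta>0$ on both supports, and let $E_\rho$, $E'_\rho$ be the two layers. Differentiate $S$ in the four directions $\chi e^{\pm i\rho z^1}$, $\chi'e^{\pm i\rho z^1}$. By \eqref{ratio}, a term in which a primed and an unprimed direction act on the same variable is negligible. Up to a negligible error, the derivative is therefore $p(p-1)^2(p-2)$ times
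\[
\iint_{O\times O'}G(x,x')\Big[\frac{F(x)}{h(x)}\,a(x')+a(x)\,\frac{F(x')}{h(x')}\Big]\,(h^{p-2}|E_\rho|^2)(x)\;(h^{p-2}|E'_\rho|^2)(x')\,dV\,dV.
\]
Subtract the expressions for the two configurations, writing $F_1\otimes a_1-F_2\otimes a_2=F_1\otimes b+(F_1-F_2)\otimes a_2$. On $O\times O'$ we have $G\asymp tt'$. The terms containing the flat function $F_1-F_2$ are negligible by \eqref{layer}. The remaining integrand has constant sign, and by Proposition \ref{probe} the modulus of its integral is bounded below by a power of $\rho$. This contradicts $S_1=S_2$.

So $b$ is flat, and therefore so is $a_1(\psi_1-\psi_2)=F_1-F_2-b\,\psi_2$. Since $a_1\ne0$ on $\Sigma$, the function $\psi_1-\psi_2$ is flat along $\Sigma$. It is the potential of a difference of two Dirac masses, so Lemma \ref{moments} gives $y_1=y_2$.\hfill$\square$

\medskip
From now on $\psi=\psi_1=\psi_2$.

\subsection{The coefficient near the boundary}

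\begin{lem}\label{separate}
Let $\Sigma_0\subset\partial M$ be open and $z_0\in\Sigma_0$. There is a neighbourhood $U$ of $z_0$ in $M$ with the following property. If $x\in U\cap\Omega$, $x'\in\Omega$, and $P(x,\cdot)$ is proportional to $P(x',\cdot)$ on $\Sigma_0$, then $x=x'$.
\end{lem}
\begin{proof}
Otherwise there are $x_n=(z_n,r_n)\to z_0$ and $x_n'\ne x_n$ with proportional kernels. By \eqref{two-sided}, there are constants $c_n$ such that $d(x_n',\cdot)\asymp c_nd(x_n,\cdot)$ on $\Sigma_0$, uniformly in $n$. Taking the supremum over $\Sigma_0$ gives $c_n\asymp1$. Evaluating at $z_n$, and then at the boundary point nearest to $x_n'$, gives $d(x_n',z_n)\le Cr_n$ and $\delta(x_n')\ge cr_n$.

Rescale as in Lemma \ref{blow}, with $\chi\in C^\infty_c(\Sigma_0)$ and $\chi(z_0)=1$. The point $x_n$ becomes $(0,1)$, and along a subsequence the image of $x'_n$ converges in $\{t>0\}$. The quotients of the functions in that lemma by the one with $\xi=0$ take equal values at the two points. They converge in $C^1_{loc}$ to
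\[
e^{i\xi\cdot z}\,k(|\xi|t,1)/\kappa,\qquad\xi\in\R^{N-1}.
\]
Since $\partial_rk(r,1)<0$ for $r>0$, these limits separate points, so the image of $x'_n$ tends to $(0,1)$. When $\xi$ runs through a basis, they also define a map with injective differential at $(0,1)$. For large $n$ the corresponding quotients are then injective on a fixed neighbourhood of $(0,1)$. This contradicts $x_n'\ne x_n$.
\end{proof}

The next argument is related to the equimeasurability theorem for $L^p$ isometries \cite{Ru}.

\begin{prop}\label{near}
If $p\notin\N$, then $b=0$ in a neighbourhood of some point of $\Sigma$.
\end{prop}
\begin{proof}
Fix $\zeta$, let $\Sigma_0=\{\zeta>0\}$, and consider the finite signed measure $\mu=b\,\psi h^p\,dV$. Choose a countable family $(\eta_l)$ dense in $C_c^\infty(\Sigma_0)$ and put $r_l=\PP\eta_l/h$. As $p\notin\N$, none of the factors $p(p-1)\cdots(p-n+1)$ vanishes. Differentiating $Q_1=Q_2$ repeatedly, we see that $\mu$ annihilates every polynomial in the $r_l$.

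The continuous map $\pi=(r_l)_l$ sends $\Omega$ into a product of compact intervals. By the Stone--Weierstrass theorem, $\pi_*\mu=0$. Take $U$ as in Lemma \ref{separate}. Every compact set $X\subset U\cap\Omega$ satisfies $X=\pi^{-1}(\pi(X))$, so $\mu(X)=0$. Since $\psi h^p>0$, we get $b=0$ in $U$.
\end{proof}

\subsection{Proof of Theorem \ref{theo1}: the coefficient}

By Proposition \ref{near} or by assumption, we may shrink $\Sigma$ so that $b=0$ near $\overline\Sigma$. Suppose that $b\not\equiv0$. Fix a patch $\Sigma_0\Subset\Sigma$, and let $Z$ be the set of nonnegative $\zeta\in C_c^\infty(\Sigma)$ which are positive on $\Sigma_0$. For $\zeta\in Z$ put
\[
v_\zeta=\GG(b\,\psi h^{p-1}),\qquad\tilde v_\zeta=\GG(b\,h^p).
\]
These functions are smooth near $\Sigma$. By Lemma \ref{moments}, none of them is flat along $\Sigma_0$.

Let $m$ and $\tilde m$ be the least orders of vanishing along $\Sigma_0$ of the families $(v_\zeta)_{\zeta\in Z}$ and $(\tilde v_\zeta)_{\zeta\in Z}$. Let $\alpha_\zeta(z)$ and $\tilde\alpha_\zeta(z)$ be the coefficients of $t^m$ in $v_\zeta$ and of $t^{\tilde m}$ in $\tilde v_\zeta$. Neither family of coefficients vanishes identically. Both depend continuously on $\zeta$ for the $L^1$ norm, because $h/\delta$ does so uniformly on $\supp b$.

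By the symmetry of $G$, the identity $S_1=S_2$ reads
\[
\int_\Omega a_1h^p\,v_\zeta\,dV+\int_\Omega a_2\,\psi h^{p-1}\,\tilde v_\zeta\,dV=0.
\]
Differentiate it in the directions $\chi e^{\pm i\rho z^1}$, with $\chi\in C^\infty_c(\Sigma_0)$. By \eqref{ratio}, every term in which $v_\zeta$ or $\tilde v_\zeta$ is differentiated is negligible. Hence
\[
\int_\Omega h^{p-2}\Big[p\,a_1v_\zeta+(p-2)\,a_2\,\frac\psi h\,\tilde v_\zeta\Big]|E_\rho|^2\,dV\quad\text{is negligible.}
\]
Near $\Sigma_0$ we have $a_1=a_2\ne0$, and $\psi/h\sim t^{3-2s}\,\partial_t\psi/(\kappa\zeta)$ by \eqref{trace}. We apply Proposition \ref{probe}.

If $m<\tilde m+3-2s$, it gives $\alpha_\zeta=0$ for all $\zeta\in Z$. If $m>\tilde m+3-2s$, it gives $\tilde\alpha_\zeta=0$ for all $\zeta\in Z$. Both are impossible. In the remaining case it gives
\[
p\,\kappa\,\zeta(z)\,\alpha_\zeta(z)+(p-2)\,\partial_t\psi(z)\,\tilde\alpha_\zeta(z)=0\qquad\text{for }z\in\Sigma_0,\ \zeta\in Z.
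\]
Add to $\zeta$ a nonnegative bump with value $1$ at $z$, and let its integral tend to $0$. In the limit we get the same identity with $\zeta(z)+1$ in place of $\zeta(z)$. So $\alpha_\zeta(z)=0$ for all $z$ and $\zeta$, which is again impossible. Therefore $b=0$.\hfill$\square$

\appendix
\section{Appendix}

\subsection{The symbol of the classical Dirichlet-to-Neumann map}

The Dirichlet-to-Neumann map $\Lambda(\lambda)$ of $\Delta-\lambda$, $\lambda\ge0$, is a classical pseudodifferential operator of order $1$ with parameter $\sqrt\lambda$, see \cite{BFK,Gru}. Here a symbol has order $j$ if its derivatives $\partial_z^\beta\partial_\xi^\alpha$ are $O((1+\omega)^{j-|\alpha|})$, where $\omega=(|\xi|^2+\lambda)^{1/2}$. The following is the formula of Lee and Uhlmann \cite{LU} for the product $M\times\R$. We include the computation.

\begin{lem}\label{symbol}
Let $g_j=dt^2+\gamma_j(t)$, with $\gamma_1^{-1}-\gamma_2^{-1}=t^m\theta+O(t^{m+1})$ along $\Sigma$ and $m\ge1$. Then $\Lambda_1-\Lambda_2$ has order $1-m$ on $\Sigma$, with principal symbol
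\[
\frac{m!}{(2\omega)^{m+1}}\big[\theta(\xi,\xi)-\omega^2\tr\theta\big].
\]
\end{lem}
\begin{proof}
We have $\Delta=\partial_t^2+H\partial_t+\Delta_{\gamma(t)}$ with $H=\frac12\partial_t\log\det\gamma$. Writing $\partial_tu=-B(t)u$ for the solutions of $\Delta u=\lambda u$, the symbol of $\Lambda$ is the value at $t=0$ of the formal solution of
\[
B^2-\partial_tB-HB=\lambda-\Delta_{\gamma(t)}
\]
with positive principal symbol. Expand in powers of $t$, and give weight $j-l$ to the product of $t^l$ with a symbol homogeneous of degree $j$ in $(\xi,\sqrt\lambda)$.

Subtract the equations for the two metrics, noting that $H_1-H_2=-\frac m2t^{m-1}\tr\theta+O(t^m)$. On the symbol of $B_1-B_2$, the part of the equation which raises the weight most is $2\omega-\partial_t$. It raises the weight by one and is invertible on polynomials in $t$. So that symbol has top weight $1-m$, and its part $D$ of this weight is the polynomial solution of
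\[
2\omega D-\partial_tD=t^m\theta(\xi,\xi)-\tfrac m2\,t^{m-1}\omega\tr\theta .
\]
Multiplying by $e^{-2\omega t}$ and integrating over $(0,\infty)$ gives the stated value of $D$ at $t=0$.
\end{proof}

\end{document}
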